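\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\one{\mathbf{1}}

\begin{document}

\title[Capacities of monotone toric domains]{A short proof that normalized
capacities agree on monotone toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cristofaro-Gardiner and Hind showed that the normalized symplectic
capacities of a monotone toric domain coincide in every dimension, by
embedding an ``$L$-shaped'' union of cylinders into a single cylinder. We
give a simpler proof. Our embedding is a product of maps of the plane,
followed by one cotangent lift and a passage to polar coordinates, and it
is verified by direct calculation.
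\end{abstract}

\maketitle

\section{Introduction}

A \emph{symplectic capacity} $c$ attaches a number in $[0,\infty]$ to each
domain in $(\CC^n,\sum dx_k\wedge dy_k)$, in such a way that
$c(X)\le c(X')$ whenever there is a symplectic embedding
$X\hookrightarrow X'$, and $c(\lambda X)=\lambda^2c(X)$ for $\lambda>0$. It
is \emph{normalized} if it takes the value $r$ on both the ball and the
cylinder
\[
B(r)=\{\pi|z|^2<r\},\qquad Z(r)=\{\pi|z_n|^2<r\}.
\]

Normalized capacities can differ, even on convex domains \cite{hko}, so one
looks for classes of domains on which they cannot. This note concerns one
such class. Let $\Omega\subset\RR^n_{\ge0}$ be a closed domain whose
boundary is smooth in $\RR^n_{>0}$. The \emph{toric domain}
\[
X_\Omega=\{z\in\CC^n \mid (\pi|z_1|^2,\dots,\pi|z_n|^2)\in\Omega\}
\]
is \emph{monotone} if no outward normal vector along
$\partial\Omega\cap\RR^n_{>0}$ has a negative entry. The following theorem
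is due to Gutt, Hutchings and Ramos \cite[Thm.~1.7]{ghr} for $n=2$, and to
Cristofaro-Gardiner and Hind \cite[Thm.~1.2]{cgh} in general.

\begin{theorem}\label{agree}
For every $n$, any two normalized symplectic capacities take the same value
on each monotone toric domain $X_\Omega\subset\CC^n$.
\end{theorem}

The difficulty lies in an embedding problem. For $a_1,\dots,a_n>0$, the
\emph{$L$-shaped domain} is the union of cylinders
\[
L(a_1,\dots,a_n)=\bigcup_{k=1}^n\{z\in\CC^n\mid\pi|z_k|^2<a_k\}.
\]

\begin{theorem}[{\cite[Thm.~1.3]{cgh}}]\label{main}
If $r>a_1+\dots+a_n$, then $L(a_1,\dots,a_n)$ embeds symplectically into
$Z(r)$.
\end{theorem}

The case of equal $a_k$ answers a conjecture of Gutt, Pereira and Ramos
\cite[Conj.~15]{gpr}. The four-dimensional embeddings in \cite{ghr} come
from ECH capacities and the embedding theorem of \cite{cg}. The only earlier
proof we know in all dimensions is that of \cite{cgh}, which builds on an
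idea of Buse and Hind. It reduces each sphere $\partial B(S)$ to
$\CC P^{n-1}$ and constructs Hamiltonian isotopies there, using planar
isotopies that obey a pointwise estimate at all times. These are cut off,
chosen smoothly in $S$, and lifted back to $\CC^n$.

Our proof needs no reduction, no Hamiltonian flows and no families of maps.
The idea is as follows. Write
$z_k=\sqrt{a_kq_k/\pi}\,e^{2\pi ip_k/a_k}$. Away from a slit in each
factor, $(q,p)$ are Darboux coordinates with $q_k>0$ and $0<p_k<a_k$, and
the $L$-shaped domain is given by $\min_k q_k<1$. The two functions
\[
\min(q_1,\dots,q_n)\qquad\text{and}\qquad p_1+\dots+p_n
\]
are canonically conjugate, and on this domain they take values in a
rectangle of area $a_1+\dots+a_n$. So we should use them as the last pair of
coordinates. It only remains to avoid the slits and to smooth the minimum,
and each of these costs arbitrarily little area.

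The tools are standard. Products of planar maps have long been used to pass
between toric domains and Lagrangian products, see
\cite{traynor,schlenk,lms,rs}, and Lemma~\ref{strip} below is a planar
statement of this familiar kind. The diagonal direction is also central in
\cite{cgh}, where it appears as the circle action generated by the sum of
the actions $\pi|z_k|^2$. What is new here, as far as we know, is the use of
the sum of the angles together with the conjugate function $\min_k q_k$.

\begin{remark}
The map built in \cite{cgh} is a Hamiltonian diffeomorphism of $\CC^n$; ours
is a symplectic embedding of all of $\CC^n$ into itself. As in that paper,
the theorem is stated with a strict inequality. We do not treat the endpoint
$r=\sum a_k$, which is the subject of a remark there.
\end{remark}

We first deduce Theorem~\ref{agree} from Theorem~\ref{main}. This reduction
is the one in \cite[\S\S3--4]{ghr} and \cite{cgh}.

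\begin{proof}[Proof of Theorem~\ref{agree}]
Let $c$ be a normalized capacity, and let $r_0\in[0,\infty]$ be the supremum
of those $r$ with $B(r)\subset X_\Omega$. Then $c(X_\Omega)\ge r_0$. We show
that $c(X_\Omega)\le r$ for every $r>r_0$, so that $c(X_\Omega)=r_0$ whatever
$c$ is.

Since $B(r)\not\subset X_\Omega$ and $\Omega$ is closed, there is a point
$y\in\RR^n_{>0}\setminus\Omega$ with $\sum y_k<r$. Choose $a_k>y_k$ with
$\sum a_k<r$. We claim that $X_\Omega\subset L(a_1,\dots,a_n)$. If not, some
$x\in\Omega$ has $x_k\ge a_k>y_k$ for all $k$. The segment from $x$ to $y$
lies in $\RR^n_{>0}$, and at its last point in $\Omega$ the outward unit
normal $\nu$ satisfies $\langle\nu,y-x\rangle\ge0$. This is impossible,
because the entries of $\nu$ are nonnegative and those of $y-x$ are
negative. Theorem~\ref{main} now gives $X_\Omega\hookrightarrow Z(r)$, and
so $c(X_\Omega)\le r$.
\end{proof}

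The same two bounds hold for the interior of $X_\Omega$, so the theorem is
equally true for open monotone toric domains.

\section{Construction of the embedding}

Section~\ref{coords} contains two changes of coordinates, one on the plane
and one on $\RR^{2n}$. In Section~\ref{proof} we compose them to prove
Theorem~\ref{main}. Throughout, $\RR^{2n}$ carries the form
$\sum dq_k\wedge dp_k$.

\subsection{Half-strips and a cotangent lift}\label{coords}

The first lemma provides a substitute for polar coordinates that is defined
on the whole plane.

\begin{lemma}\label{strip}
Let $0<a<b$. There is a symplectic embedding
\[
\sigma=(q,p):\CC\hookrightarrow(0,\infty)\times(0,b)
\]
such that $q<1$ on the disk $\{\pi|z|^2<a\}$.
\end{lemma}

\begin{proof}
Write $a=\pi\rho^2$ and $b=\pi R^2$ with $0<\rho<R$. Since $R-\rho>0$, there
is a smooth function $h:\RR\to(0,\infty)$ with $h'>0$ and $h(x)=x+R$ for
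$x\ge-\rho$. The map
\[
x+iy\longmapsto w=h(x)+iy/h'(x)
\]
embeds $\CC$ symplectically in the half-plane $\{\operatorname{Re}w>0\}$. On
the disk $\{|z|<\rho\}$ it is translation by $R$, so it sends this disk into
$\{|w-R|<R\}$.

The half-plane is foliated by the circles tangent to its boundary at $0$.
Accordingly, it has coordinates $q>0$ and $|\varphi|<\pi/2$ defined by
\[
w=2R\sqrt q\,\cos\varphi\;e^{i\varphi},
\]
in which the disk $\{|w-R|<R\}=\{|w|<2R\cos\varphi\}$ is $\{q<1\}$. The area
form is
\[
d\big(\tfrac12|w|^2\big)\wedge d\varphi
=2R^2\cos^2\varphi\;dq\wedge d\varphi=dq\wedge dp,
\qquad p=\int_{-\pi/2}^{\varphi}2R^2\cos^2t\,dt,
\]
and $\varphi\mapsto p$ is a diffeomorphism onto $(0,\pi R^2)=(0,b)$.
\end{proof}

The second lemma completes a conjugate pair of functions to a global Darboux
chart. We write $\one=(1,\dots,1)\in\RR^n$.

\begin{lemma}\label{lift}
Let $Q:\RR^n\to\RR$ be smooth and satisfy $Q(q+t\one)=Q(q)+t$ for all $q$
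and $t$. Put $P=p_1+\dots+p_n$. Then the map $\Psi(q,p)=(u,v)$ given by
\[
(u_k,v_k)=(q_k-q_n,\;p_k-P\,\partial_kQ)\quad\text{for }k<n,
\qquad (u_n,v_n)=(Q,P),
\]
is a symplectomorphism of $\RR^{2n}$.
\end{lemma}

\begin{proof}
The values $u_1,\dots,u_{n-1}$ determine $q$ up to a multiple of $\one$, and
exactly one multiple gives $Q(q)=u_n$. Once $q$ is known, $v$ determines $P$
and $p_1,\dots,p_{n-1}$, hence also $p_n$. So $\Psi$ is a bijection.

Differentiating the hypothesis in $t$ gives $\sum_{k=1}^n\partial_kQ=1$, and
therefore $\sum_{k=1}^n(p_k-P\,\partial_kQ)=0$. It follows that
\begin{align*}
\sum_{k=1}^n v_k\,du_k
&=\sum_{k=1}^n(p_k-P\,\partial_kQ)(dq_k-dq_n)+P\,dQ\\
&=\sum_{k=1}^n(p_k-P\,\partial_kQ)\,dq_k+P\,dQ
=\sum_{k=1}^n p_k\,dq_k,
\end{align*}
where the summand $k=n$ on the right of the first line is zero. Thus $\Psi$
is symplectic.
\end{proof}

\subsection{Embedding the $L$-shaped domains}\label{proof}

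\begin{proof}[Proof of Theorem~\ref{main}]
Choose $b_k>a_k$ and $\epsilon>0$ so that $b=b_1+\dots+b_n$ satisfies
$b(1+\epsilon\log n)<r$. The embedding is the composition of three maps.

\smallskip
\textbf{Step 1.} Let $\sigma_k=(q_k,p_k)$ be the embedding given by
Lemma~\ref{strip} for $a_k<b_k$, and apply
$\sigma_1\times\dots\times\sigma_n$ to $\CC^n$. On the whole image we have
\begin{equation}\label{all}
\min_k q_k>0,\qquad 0<P<b,
\end{equation}
and on the image of $L(a_1,\dots,a_n)$ we also have $\min_k q_k<1$.

\smallskip
\textbf{Step 2.} Apply the map $\Psi$ of Lemma~\ref{lift}, taking for $Q$
the usual smoothing of the minimum,
\[
Q(q)=-\epsilon\log\Big(\frac1n\sum_{k=1}^ne^{-q_k/\epsilon}\Big).
\]
Clearly $Q(q+t\one)=Q(q)+t$. The average of $n$ positive numbers lies
between the largest of them and $1/n$ times the largest, so
\begin{equation}\label{soft}
\min_kq_k\le Q(q)\le\min_kq_k+\epsilon\log n .
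\end{equation}
By \eqref{all} and \eqref{soft}, the last pair of coordinates $(Q,P)$ now
lies in the half-strip $(0,\infty)\times(0,b)$, and $Q<1+\epsilon\log n$ on
the image of $L(a_1,\dots,a_n)$.

\smallskip
\textbf{Step 3.} Return to $\CC^n$ by setting $w_k=u_k+iv_k$ for $k<n$ and
\[
w_n=\sqrt{bQ/\pi}\;e^{2\pi iP/b}.
\]
The last formula is injective on the half-strip, and it pulls the area form
back to $d(bQ/2\pi)\wedge d(2\pi P/b)=dQ\wedge dP$. Hence $z\mapsto w$ is a
symplectic embedding of $\CC^n$ into $\CC^n$. For $z\in L(a_1,\dots,a_n)$,
\[
\pi|w_n|^2=bQ<b(1+\epsilon\log n)<r,
\]
which says that $w\in Z(r)$.
\end{proof}

\end{document}
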